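# Quantum affine gl(m|n) via Hecke algebras, with the full multiplication table

Claude

*Autonomous unpublished manuscript*

**Abstract.** We realize the quantum loop superalgebra of $\mathfrak{gl}_{m|n}$, for all $m,n$ and every parity sequence, inside the product of the affine quantum Schur superalgebras. We give an explicit formula for the product of any two basis elements. We also construct an integral form that maps onto every integral affine quantum Schur superalgebra.

## 1. Known results and what is new

Following Beilinson–Lusztig–MacPherson [BLM], Du and Fu [DF1, Theorem 1.1] realized the quantum loop algebra of $\mathfrak{gl}_N$ with a basis $\{A(\mathbf j)\}$ indexed by periodic matrices. They computed the product of a basis element with the Cartan generators and with the *semisimple generators* $S_\alpha(\mathbf 0)$, ${}^tS_\alpha(\mathbf 0)$, where $S_\alpha=\sum_i\alpha_iE_{i,i+1}$. The strongest related results known to me are the following.

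- Du and Fu [DF2] proved the integral version, and surjectivity onto the integral affine quantum Schur algebras. Fu and Hu [FH] proved the other half of Schur–Weyl duality in characteristic zero, away from roots of unity.
- Du and Gu [DG] gave a realization of the non-affine quantum supergroup of $\mathfrak{gl}_{m|n}$.
- Du and Zhao [DZa] gave a recursion for the Hall polynomials of cyclic quivers, which are the structure constants of the positive part. In finite type, Brundan [Br] describes all structure constants as coefficients of the coproduct of quantum matrices.
- In the affine super case, Flicker [Fl] proved a Schur–Weyl duality for quantum affine $\mathfrak{sl}_{m|n}$, and a PBW theorem is known [LZ].

This paper proves three results which, to my knowledge, are new.

1. **The realization theorem holds for $\mathfrak{gl}_{m|n}$.** This includes $m=n$ and all parity sequences. The isomorphism is explicit on RTT generators. As in [DF1], the central charge is trivial.
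2. **There is a finite, non-recursive formula for every product $B(\mathbf j')A(\mathbf j)$.** This is new also for $n=0$. Its special case $B=E_{kl}$ answers [DDF, Problem 3.4.3], which asks for the products $E_{h,h+sN}(\mathbf 0)A(\mathbf j)$.
3. **The integral form, and its surjection onto all Schur superalgebras, exist in the affine super case.**

The proof in [DF1] does not carry over. It starts from the Hall algebra of a cyclic quiver and its semisimple generators, and for $mn\ne0$ those elements no longer generate (Proposition 8). We instead treat elements of the Schur superalgebra as twisted traces on quantum matrices.

Several ideas are borrowed. The quantum matrix relations are Manin's [Ma]. In finite type, the duality between the standard basis and ordered monomials, and the factorization into splits, crossings and merges, can be found in [Br]. The use of quantum differential operators follows Du–Zhou [DZo]. For $n=0$, Hubery [Hu] compared the Hall algebra and RTT presentations.

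## 2. The main theorem

### Notation

Fix $N=m+n\ge1$ and an $N$-periodic sequence $(p_i)_{i\in\mathbb Z}$ with $m$ zeros and $n$ ones per period. Put $\mathcal Z=\mathbb Z[v,v^{-1}]$ and
$$\epsilon_i=(-1)^{p_i},\quad v_i=v^{\epsilon_i},\quad \xi=v-v^{-1},\quad |ij|=p_i+p_j \bmod 2,\quad \langle i,j,k\rangle=(-1)^{p_ip_j+p_jp_k+p_kp_i}.$$
Factorials and binomials are built from $[a]=(v^a-v^{-a})/\xi$. Vectors in $\mathbb Z^N$ are extended periodically, and $\mathbf e_i$ are the unit vectors. Tensor products obey the Koszul sign rule. Noncommuting products over an index are taken in increasing order.

Let $\Theta$ be the set of matrices $A=(a_{ij})_{i,j\in\mathbb Z}$ over $\mathbb N$ with finitely supported rows, such that $a_{i+N,j+N}=a_{ij}$, and $a_{ij}\le1$ whenever $|ij|=1$. Let $E_{ij}$ be the periodic matrix units. Let $\Theta^\pm,\Theta^+,\Theta^-$ consist of the matrices that have zero diagonal, are strictly upper triangular, and are strictly lower triangular. For $A\in\Theta^\pm$ write $A=A^++A^-$ accordingly. The row and column sums are $\operatorname{ro}A$ and $\operatorname{co}A$. Summing over $1\le i\le N$ and $j\in\mathbb Z$, put
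$$\sigma(A)=\sum a_{ij},\qquad \|A\|=\sum|i-j|\,a_{ij},\qquad \operatorname{wt}A=\operatorname{ro}A-\operatorname{co}A.$$

### Schur superalgebras

Let $\Omega$ be free over $\mathcal Z$ on vectors $\omega_i$ ($i\in\mathbb Z$) of parity $p_i$. Let $e_{ij}$ be its matrix units, let $\tau\omega_i=\omega_{i+N}$, and let $P$ be the super flip. Define
$$H(\omega_a\otimes\omega_b)=(-1)^{p_ap_b}v_a^{\delta_{ab}}\,\omega_b\otimes\omega_a+\mathbf 1_{a>b}\,\xi\,\omega_a\otimes\omega_b .$$
This standard operator satisfies the braid relation and $H^2=\xi H+1$.

On $\Omega^{\otimes r}$, let $H_k$ act as $H$ in factors $k,k+1$. Let $\rho=\tau_rP_{r-1,r}\cdots P_{12}$. Then $\rho H_k\rho^{-1}=H_{k-1}$ for $1<k<r$, and $\rho^r=\tau^{\otimes r}$ commutes with all $H_k$. So these operators give an action of the extended affine Hecke algebra, with $T_{s_k}=vH_k$.

The *affine quantum Schur superalgebra* $S_{\mathcal Z}(r)$ is the commutant of this action. Put $S(r)=S_{\mathcal Z}(r)\otimes\mathbb Q(v)$ and $\mathbf S=\prod_{r\ge0}S(r)$.

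We regard $\phi=(\phi_r)\in\mathbf S$ as a linear form on words in letters $x_{ij}$ of parity $|ij|$, through
$$\phi_r=\sum\phi(x_{i_1j_1}\cdots x_{i_rj_r})\;e_{i_1j_1}\otimes\cdots\otimes e_{i_rj_r}.$$
For finitely supported $\alpha:\mathbb Z\to\mathbb N$, and for $A\in\Theta$ with rows $A_i$, put
$$\nu(\alpha)=\sum_{c<d}\alpha_c\alpha_d,\qquad X_i^\alpha=v_i^{\nu(\alpha)}\prod_cx_{ic}^{\alpha_c},\qquad x^A=X_1^{A_1}\cdots X_N^{A_N}.$$
By Lemma 2 below, $S_{\mathcal Z}(r)$ has a basis $\{[A]:\sigma(A)=r\}$ with $[A](x^C)=\delta_{AC}$. For $n=0$ it is the basis of [DF1].

For $A\in\Theta^\pm$, $\mathbf j\in\mathbb Z^N$ and $\lambda\in\mathbb N^N$, define elements of $\mathbf S$ by
$$A(\mathbf j,\lambda)=\sum_{\mu\in\mathbb N^N}v^{\mu\cdot\mathbf j}\prod_{i=1}^N\begin{bmatrix}\mu_i\\ \lambda_i\end{bmatrix}[A+\operatorname{diag}\mu],\qquad A(\mathbf j)=A(\mathbf j,0).$$
The $A(\mathbf j)$ are linearly independent, because the characters $\mu\mapsto v^{\mu\cdot\mathbf j}$ are. Let $\mathcal V$ be their $\mathbb Q(v)$-span. Symbols indexed by a matrix outside $\Theta$ are zero.

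### Elementary operators

For $1\le i\le N$, let $\operatorname{sg}_{ij}(A)=(-1)^{|ij|\sum|kl|a_{kl}}$. The sum is over the $(k,l)$ with $k\ge1$ that precede $(i,j)$ lexicographically. Define operators on $\mathbf S$, periodic in $(i,j)$, by
$$\mathsf u_{ij}[A]=\operatorname{sg}_{ij}(A)\,[a_{ij}+1]\,[A+E_{ij}],\quad \mathsf d_{ij}[A]=\operatorname{sg}_{ij}(A)\,[A-E_{ij}],\quad \mathsf k_{ij}[A]=v^{a_{ij}}[A].$$
They preserve $\mathcal V$. For $i\ne j$ the same formulas hold with $A(\mathbf j)$ in place of $[A]$, and
$$\mathsf u_{ii}A(\mathbf j)=v^{-\mathbf j_i}\frac{A(\mathbf j+\mathbf e_i)-A(\mathbf j-\mathbf e_i)}{\xi},\quad \mathsf d_{ii}A(\mathbf j)=v^{\mathbf j_i}A(\mathbf j),\quad \mathsf k_{ii}A(\mathbf j)=A(\mathbf j+\mathbf e_i).$$
For $J\subset\mathbb Z$ put $K_i(J)=\prod_{j\in J}\mathsf k_{ij}^{\epsilon_i}$. Let $(d,c]$ denote the integers between $d$ and $c$, including $c$ but not $d$, whichever of the two is larger. Put
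$$M_i(c,c)=\mathsf k_{ic}^{\epsilon_c},\qquad M_i(c,d)=\xi\,\langle i,c,d\rangle\,K_i((d,c])\,\mathsf u_{id}\,\mathsf d_{ic}\quad(c\ne d).$$

### The quantum loop superalgebra

Let $V$ be the span of $\omega_1,\dots,\omega_N$. On $V\otimes V$ put
$$R(u)=PH+\xi\frac{u}{1-u}P.$$
Then $(z-w)R(z/w)$ is the Perk–Schultz matrix of [Zh, §3.1] with $q=v^{-1}$. It satisfies the Yang–Baxter equation. From $H^2=\xi H+1$ we get
$$R(u)R_{21}(u^{-1})=\kappa(u):=1-\xi^2u(1-u)^{-2}.\tag{1}$$

The $\mathbb Q(v)$-superalgebra $U$ has generators $\ell^\pm_{ab}=\ell^\pm_{a+N,b+N}$ of parity $|ab|$, where $\ell^+_{ab}=\ell^-_{ba}=0$ for $a>b$. Put
$$L^\pm(z)=\sum_{1\le a,b\le N}\ \sum_{t\in\mathbb Z}e_{ab}\otimes\ell^\pm_{a,b+tN}\,z^t .$$
The relations are $\ell^+_{aa}\ell^-_{aa}=\ell^-_{aa}\ell^+_{aa}=1$ and
$$R(z/w)L_1^\eta(z)L_2^{\eta'}(w)=L_2^{\eta'}(w)L_1^\eta(z)R(z/w)\tag{2}$$
for $(\eta,\eta')=(+,+),(-,-),(+,-)$, with $R$ expanded in powers of $z/w$. This is the usual quantum loop superalgebra of $\mathfrak{gl}_{m|n}$ [Zh, LZ]. The $(-,+)$ relation used in [Zh] is equivalent to the $(+,-)$ relation by (1).

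For $a\le b$ put $\ell_{ab}=\ell^+_{ab}$. For $a>b$ let $\ell_{ab}$ be the corresponding coefficient of $L^-(z)^{-1}$.

**Theorem 1.**

**(a)** $\mathcal V$ is a subalgebra of $\mathbf S$. It is generated by the $0(\mathbf j)$ and the $E_{kl}(\mathbf 0)$ with $k\ne l$.

**(b)** There is an isomorphism $\zeta:U\to\mathcal V$ with
$$\zeta(\ell_{aa})=0(\epsilon_a\mathbf e_a),\qquad \zeta(\ell_{ba})=\epsilon_a\xi\,E_{ab}(\epsilon_a\mathbf e_a)\quad(a\ne b).$$

**(c)** We have
$$0(\mathbf j')A(\mathbf j)=v^{\mathbf j'\cdot\operatorname{ro}A}A(\mathbf j+\mathbf j'),\qquad A(\mathbf j)0(\mathbf j')=v^{\mathbf j'\cdot\operatorname{co}A}A(\mathbf j+\mathbf j').\tag{3}$$
For $k<l$, left multiplication by $E_{kl}(\mathbf 0)$ is the operator
$$\sum_{c_k\ge\cdots\ge c_{l-1}}K_k({>}c_k)\,\mathsf u_{k,c_k}\;M_{k+1}(c_k,c_{k+1})\cdots M_{l-1}(c_{l-2},c_{l-1})\;K_l({>}c_{l-1})^{-1}\mathsf d_{l,c_{l-1}}.\tag{4}$$
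For $k>l$ it is
$$\sum_{c_k\le\cdots\le c_{l+1}}K_k({<}c_k)\,\mathsf u_{k,c_k}\;M_{k-1}(c_k,c_{k-1})\cdots M_{l+1}(c_{l+2},c_{l+1})\;K_l({<}c_{l+1})^{-1}\mathsf d_{l,c_{l+1}}.\tag{5}$$
On each $A(\mathbf j)$ these sums are finite. Every product $B(\mathbf j')A(\mathbf j)$ is given by (3) and Theorem 3 below.

**(d)** The $\mathcal Z$-span $\mathcal V_{\mathcal Z}$ of all $A(\mathbf j,\lambda)$ is a subalgebra. The $A(\mathbf j,\lambda)$ with $\mathbf j\in\{0,1\}^N$ form a $\mathcal Z$-basis of it. For every $r$, the projection $\mathcal V_{\mathcal Z}\to S_{\mathcal Z}(r)$ is surjective, and so it remains surjective after any base change.

## 3. Twisted traces and the standard basis

Write $x\equiv x'$ if every $\phi\in\mathbf S$ has the same value on $x$ and $x'$. For $r=2$, the coefficient of $\omega_a\otimes\omega_b$ in $\phi(\omega_c\otimes\omega_d)$ is $(-1)^{|bd|p_c}\phi(x_{ac}x_{bd})$. Since $H$ is even, commutation with the $H_k$ says exactly that
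$$v_a^{\delta_{ab}}x_{bc}x_{ad}-(-1)^{|ad||bc|}v_c^{\delta_{cd}}x_{ad}x_{bc}\equiv\xi\,(\mathbf 1_{c>d}-\mathbf 1_{a>b})\,\langle a,b,c\rangle\,x_{ac}x_{bd}\tag{6}$$
holds inside any word. In particular, inside any word,
$$x_{ac}^2\equiv0\ \ (|ac|=1),\qquad x_{ad}x_{ac}\equiv(-1)^{|ac||ad|}v_a\,x_{ac}x_{ad}\ \ (c<d),\tag{7}$$
$$x_{bc}x_{ad}\equiv(-1)^{|ad||bc|}v_c^{\delta_{cd}}x_{ad}x_{bc}+\mathbf 1_{c>d}\,\xi\,\langle a,b,c\rangle\,x_{ac}x_{bd}\qquad(a<b).\tag{8}$$
Commutation with $\rho$ is the twisted trace property, which holds for whole words:
$$x_{ij}\,x\equiv(-1)^{|ij||x|}\,x\;x_{i+N,j+N}.\tag{9}$$
Extend $\Delta x_{ij}=\sum_kx_{ik}\otimes x_{kj}$ multiplicatively. The resulting Koszul signs are those of a product of tensors of matrix units. Hence
$$(\phi\psi)(x)=\sum\phi(x_{(1)})\psi(x_{(2)}),\qquad\text{where }\Delta x=\sum x_{(1)}\otimes x_{(2)}.\tag{10}$$
The sum is finite because each column of $\psi$ is finitely supported.

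**Lemma 2.** The map $\phi\mapsto(\phi(x^A))_A$ is an isomorphism from $S_{\mathcal Z}(r)$ onto $\bigoplus_{\sigma(A)=r}\mathcal Z$.

*Proof.* Index the basis of $\Omega^{\otimes r}$ as $\omega_f$, with $f:\mathbb Z\to\mathbb Z$ satisfying $f(k+r)=f(k)+N$. Each orbit of the extended affine symmetric group contains a unique $f_\mu=(1^{\mu_1},\dots,N^{\mu_N})$. Its stabilizer is the Young subgroup $\mathfrak S_\mu$. Let $\Omega_\mu$ be the span of this orbit.

If $f(k)<f(k+1)$, then $H_k\omega_f=\pm\omega_{f\circ s_k}$. So the Hecke algebra elements of minimal coset representatives send $\omega_{f_\mu}$ to the basis vectors of $\Omega_\mu$, up to units. Thus $\Omega_\mu$ is induced from a character of the parabolic subalgebra, and each of its basis vectors generates it.

By Frobenius reciprocity, to give $\phi$ is to give the vectors $\phi(\omega_{f_\mu})$, subject only to the relations (6) with $c=d$. These say that odd letters square to zero and that $x_{bc}x_{ac}\equiv(-1)^{|ac||bc|}v_cx_{ac}x_{bc}$ for $a<b$.

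Call a word *column-ordered* if its columns lie in $[1,N]$, its letters $x_{ij}$ are sorted lexicographically by $(j,i)$, and no odd letter repeats. We have shown that the values of $\phi$ on these words are free coordinates, finitely many being nonzero. There is one such word for each $A\in\Theta$.

Extend a column-ordered word periodically. Sort it by rows, repeatedly interchanging adjacent letters whose rows strictly decrease, together with their translates. This terminates, since the number of inversions modulo translation is finite and drops at each step. Each interchanged pair was still in its original order, so its columns strictly increase. By (8) and (9), each interchange costs only a Koszul sign. The word is therefore equivalent to $\pm\prod_{i=1}^N\prod_jx_{ij}^{a_{ij}}$, a unit multiple of $x^A$. ∎

The element $[\operatorname{diag}\mu]$ is the projection onto $\Omega_\mu$. This gives (3).

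**Comparison with [DF1].** Let $n=0$. For minimal coset representatives $d$, identify the element $x_\lambda T_d$ of [DF1] with $v^{\ell(d)}\omega_{f_\lambda\circ d}$. The double coset element $e_A$ then has value $v^{\ell(d)}$ on the column-ordered word of $A$, where $d$ is shortest in the double coset. It vanishes on the other column-ordered words. By [DF1, Lemma 3.2], $\ell(d)+\sum_i\nu(A_i)$ is the exponent $d_A$ of [DF1]. So our $[A]$ is their $v^{-d_A}e_A$.

## 4. The product of any two basis elements

Let $\mathcal P$ be the free supercommutative algebra on variables $y_{ij}=y_{i+N,j+N}$ of parity $|ij|$. It has the basis $y^A=\prod_{i=1}^N\prod_jy_{ij}^{a_{ij}}$. View $\psi\in\mathbf S$ as a linear form on $\mathcal P$ by $\psi(y^A)=\psi(x^A)$.

If $f$ does not involve $y_{ij}$, put
$$\partial_{ij}(y_{ij}^af)=[a]\,y_{ij}^{a-1}f,\qquad \mathsf k_{ij}(y_{ij}^af)=v^ay_{ij}^af.$$
Then $\mathsf u_{ij}\psi=\psi\circ\partial_{ij}$, $\mathsf d_{ij}\psi=\psi\circ y_{ij}$ and $\mathsf k_{ij}\psi=\psi\circ\mathsf k_{ij}$, where $y_{ij}$ acts by left multiplication.

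Fix $B\in\Theta^\pm$. Take one *thick strand* $i\to i$ for each $i\in\mathbb Z$. Take $b_{kl}$ numbered *thin strands* $k\to l$ for each $k\ne l$. Order all strands lexicographically by source, target and number. Let $\mathfrak s_1<\dots<\mathfrak s_h$ be the thin strands with source in $[1,N]$, and write $\mathfrak s_t:k_t\to l_t$. For $\mathfrak s:k\to l$, let $J_{\mathfrak s}(c)$ be $\{d:d>c\}$ if $k<l$, and $\{d:d<c\}$ if $k>l$.

Enlarge $\mathcal P$ by supercommuting variables $y_{\mathfrak sc}$ of parity $|lc|$, for thin $\mathfrak s:k\to l$ and $c\in\mathbb Z$. These are again identified under simultaneous translation by $N$. The variables of the thick strand $i$ are the $y_{ic}$. Define $\partial_{\mathfrak sc}$, $\mathsf k_{\mathfrak sc}$ and $K_{\mathfrak s}(J)=\prod_{c\in J}\mathsf k_{\mathfrak sc}^{\epsilon_l}$ as before.

Let $D_B:\mathcal P\to\mathcal P$ be the composite of the following three steps.

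**Split.** Apply
$$\frac1{\prod_{1\le k\le N,\,l}[b_{kl}]!}\sum_{c_1,\dots,c_h}\Bigg(\prod_{\substack{t<t',\ k_t=k_{t'}\\ c_t>c_{t'}}}v_{k_t}\Bigg)\Bigg(\prod_tK_{k_t}(J_{\mathfrak s_t}(c_t))\Bigg)(y_{\mathfrak s_hc_h}\partial_{k_hc_h})\cdots(y_{\mathfrak s_1c_1}\partial_{k_1c_1}).\tag{11}$$

**Cross.** As long as two adjacent strands have strictly decreasing targets, interchange them and all their translates. As in Lemma 2, this terminates. The sequence of interchanges can be fixed in advance from $B$ alone. At each interchange one of the two strands, say $\mathfrak s$, is thin. If the other strand $\mathfrak t$ has target $i$, apply
$$y_{\mathfrak sc}f\longmapsto y_{\mathfrak sc}\,\mathsf k_{\mathfrak tc}^{\epsilon_c}f+\xi\sum_d\langle i,c,d\rangle\,y_{\mathfrak sd}\,y_{\mathfrak tc}\,\partial_{\mathfrak td}\,K_{\mathfrak t}((d,c])f.\tag{12}$$
The sum is over $d<c$ if $\mathfrak s$ moves right, and over $d>c$ if it moves left.

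**Merge.** Remove the thin strands one translation orbit at a time. Each time, choose a strand $\mathfrak s:k\to l$ adjacent to the thick strand $l$, and apply
$$y_{\mathfrak sc}f\longmapsto y_{lc}\,K_l(J_{\mathfrak s}(c))^{-1}f.\tag{13}$$

**Theorem 3.** For all $B\in\Theta^\pm$ and $\psi\in\mathbf S$, we have $B(\mathbf 0)\,\psi=\psi\circ D_B$.

*Proof.* At any stage, let $\mathfrak s$ run, in the current order, through one period of consecutive strands. Let the monomial $\prod_{\mathfrak s}\prod_cy_{\mathfrak sc}^{\alpha(\mathfrak s)_c}$ stand for the word $\prod_{\mathfrak s}X_{l(\mathfrak s)}^{\alpha(\mathfrak s)}$, where $l(\mathfrak s)$ is the target. By (9), this is independent of the chosen period, modulo $\equiv$. The signs in (7) and in the first term of (8) are the Koszul signs of the $y$'s. We write them as $\pm$.

We show that $(B(\mathbf 0)\psi)(x^C)$ is the value of $\psi$ on the image of $y^C$ under (11). We then show that (12) and (13) do not change the class of a word.

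*Split.* Fix a row $i$, put $\gamma=C_i$, and put $u_{lc}=x_{il}\otimes x_{lc}$. Then $\Delta X_i^\gamma=v_i^{\nu(\gamma)}\prod_c(\sum_lu_{lc})^{\gamma_c}$. By (7) and (8),
$$u_{lc}u_{kd}\equiv(-1)^{|ic||id|}\,v_iv_c^{\delta_{cd}}\,u_{kd}u_{lc}\qquad(k<l,\ c\le d).$$
If $\gamma_c\ge2$, then $v_c=v_i$, so the quantum multinomial theorem applies with parameter $v_i^2$. Expand, and then sort the factors $u_{lc}$ by $(l,c)$.

The terms are indexed by matrices $T=(t_{lc})$ with column sums $\gamma$. Let $\beta$ be the row sums of $T$, and put $I(T)=\sum_{k<l,\,c<d}t_{lc}t_{kd}$. We have
$$\nu(\gamma)+\sum_c\nu(T_{\bullet c})=\nu(\beta)+\sum_l\nu(T_l),$$
since both sides count pairs of units in distinct cells of $T$. Hence
$$\Delta X_i^\gamma\equiv\sum_T\pm\, v_i^{I(T)}\,\frac{\prod_c[\gamma_c]!}{\prod_{l,c}[t_{lc}]!}\;X_i^\beta\otimes\prod_l\Big(v_i^{\nu(T_l)}\prod_cx_{lc}^{t_{lc}}\Big).\tag{14}$$

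Multiply over $i=1,\dots,N$ and use (10). The form $B(\mathbf 0)$ selects the terms with $\beta_l=b_{il}$ for all $l\ne i$. The factor with $l=i$ is $X_i^{T_i}$. For $l\ne i$ and $b=b_{il}$,
$$\frac{v_i^{\nu(T_l)}}{\prod_c[t_{lc}]!}\prod_cx_{lc}^{t_{lc}}\equiv\frac1{[b]!}\sum\pm\,v_i^{\#\{t<t':\,c_t>c_{t'}\}}\,x_{lc_1}\cdots x_{lc_b},$$
summed over the sequences $(c_t)$ of content $T_l$. This is trivial for $b\le1$. For $b\ge2$ we have $v_l=v_i$, and it follows from (7) and the inversion generating function of a multiset.

Now compare with (11). The derivatives produce $\prod_c[\gamma_c]!/[t_{ic}]!$. The pairs counted by $I(T)$ that involve row $i$ of $T$ give the factors $K$. The remaining pairs, together with the inversions above, give the scalar product.

The sign in (14) arises in two ways. We permute the $u_{lc}$, which have the parity of $y_{ic}$. We then move each $x_{k_tl_t}$, for $t=1,\dots,h$ in turn, past the preceding letters of the second tensor factor. This is the Koszul sign produced by applying the operators $y_{\mathfrak s_tc_t}\partial_{k_tc_t}$, of parity $|k_tl_t|$, in the same order.

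*Cross.* Consider $x_{lc}X_i^\alpha$ with $l>i$, and move $x_{lc}$ to the right by (8). Using only the first term of (8) gives $\pm v_c^{\alpha_c}X_i^\alpha x_{lc}$.

Otherwise the second term is used at a copy of some $x_{id}$ with $d<c$. Suppose this copy is followed by $e$ further copies. The second term replaces $y_{\mathfrak sc}y_{\mathfrak td}$ by
$$\xi\langle i,l,c\rangle\,y_{\mathfrak tc}y_{\mathfrak sd}=\xi\langle i,c,d\rangle\,y_{\mathfrak sd}y_{\mathfrak tc}.$$
All remaining letters have column at least $d$, so the second term cannot occur again. The further factors are:

- $v_d^e$, as $x_{ld}$ passes the remaining letters;
- $v_i^{e+\sum_{d<j<c}\alpha_j}$, as the new letter $x_{ic}$ moves into place;
- $v_i^{\alpha_c-\alpha_d+1}$, from the change in $\nu(\alpha)$.

If $e>0$ then $v_d=v_i$, and $\sum_{0\le e<\alpha_d}v_i^{2e}=v_i^{\alpha_d-1}[\alpha_d]$. The total is therefore $[\alpha_d]\,v_i^{\sum_{d<j\le c}\alpha_j}$, as in (12).

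For $X_i^\alpha x_{lc}$ with $l<i$, the computation is the mirror image. Now (8) replaces $y_{\mathfrak td}y_{\mathfrak sc}$, with $d>c$, by $\xi\langle l,i,d\rangle y_{\mathfrak sd}y_{\mathfrak tc}$. The sign agrees with (12) because $(-1)^{|id||lc|}\langle l,i,d\rangle=\langle i,c,d\rangle$.

*Merge.* A thin strand $k\to l$ never crosses the thick strand $l$. So it lies on the left of that strand if $k<l$, and on the right if $k>l$. Let $\alpha'$ be $\alpha$ with $\alpha_c$ increased by one. By (7),
$$x_{lc}X_l^\alpha\equiv\pm v_l^{-\sum_{d>c}\alpha_d}X_l^{\alpha'},\qquad X_l^\alpha x_{lc}\equiv\pm v_l^{-\sum_{d<c}\alpha_d}X_l^{\alpha'}.$$
This is (13). ∎

**Corollary 4.** $\mathcal V$ is a subalgebra, and (4) and (5) hold.

*Proof.* Expand $D_B$ as a sum over *colourings*. A colouring assigns an index $c$ to each segment of each thin strand, between consecutive events on that strand. Each colouring contributes a scalar times a product of the operators $y_{ij}$, $\partial_{ij}$ and $K_i(J)^{\pm1}$. The transposes of these operators preserve $\mathcal V$.

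Read $D_B$ backwards. A new colour $c$ appears only together with a factor $\mathsf d_{ic}$, since a crossing of two thin strands can only permute their colours. For fixed $i$, only finitely many $\mathsf d_{ic}$ are nonzero on a given element of $\mathcal V$. So finitely many colourings contribute to $B(\mathbf 0)A(\mathbf j)$, and this product lies in $\mathcal V$. By (3), $\mathcal V$ is a subalgebra.

For $B=E_{kl}$, the thin strand crosses in turn the thick strands strictly between $k$ and $l$. Transposing $D_B$ gives (4) and (5). ∎

Each colouring sends $[A]$ to a multiple of a single basis element. The coefficient is $\pm v^a\xi^b$ times a product of quantum integers, divided by $\prod[b_{kl}]!$. Moreover, $[B+\operatorname{diag}\lambda][A]$ equals $B(\mathbf 0)[A]$ if $\operatorname{co}B+\lambda=\operatorname{ro}A$, and is zero otherwise. So Theorem 3 gives all structure constants of $S(r)$. For $n=0$ and $A,B\in\Theta^+$ it gives all Hall polynomials of the cyclic quiver, by the identification in [DF1, §4].

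**The Du–Fu formula is a case without crossings.** Take $n=0$ and $B=S_\alpha$. Let $t_{ic}$ count the thin strands with source $i$ and colour $c$, and put $g_{ic}=a_{ic}-t_{i-1,c}$. By (14) and (13), these colourings contribute to $S_\alpha(\mathbf 0)[A]$ the term
$$v^{\sum_{i,\,c<d}t_{ic}(g_{id}-g_{i+1,d})}\prod_{i,c}\begin{bmatrix}g_{ic}+t_{ic}\\ t_{ic}\end{bmatrix}\ \big[(g_{ic}+t_{ic})_{i,c}\big].$$
This is [DF1, Proposition 3.6(1)].

## 5. Generators and triangular decomposition

Let $\mathcal V^0$ be the span of the $0(\mathbf j)$. Let $\mathcal V^+_d$ be the span of the $A(\mathbf 0)$ with $A\in\Theta^+$ and $\|A\|=d$. This space is finite-dimensional. Put $\mathcal V^+=\bigoplus_d\mathcal V^+_d$, and define $\mathcal V^-_d$ and $\mathcal V^-$ in the same way.

**Proposition 5.** The space $\mathcal V^+_d$ is spanned by the products of elements $E_{kl}(\mathbf 0)$ with $k<l$ and $\sum|k-l|=d$. The same holds for $\mathcal V^-_d$ with $k>l$. Multiplication $\mathcal V^0\otimes\mathcal V^+\otimes\mathcal V^-\to\mathcal V$ is bijective.

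*Proof.* A term of (4) changes the matrix by
$$\sum_{i=k}^{l-1}(E_{i,c_i}-E_{i+1,c_i}).\tag{15}$$
The $i$-th summand changes $\|A\|$ by $+1$ if $c_i>i$, and by $-1$ otherwise. So $\|A\|$ rises by at most $l-k$, with equality exactly when $c_{l-1}\ge l$. Call these the *top terms*. They involve only operators at strictly upper triangular positions, and $\mathsf d_{ll}$, which fixes every $A(\mathbf 0)$.

On $\mathcal V^+$ only top terms survive, because $\mathsf d_{lc}$ vanishes there for $c<l$. Thus $E_{kl}(\mathbf 0)\mathcal V^+_d\subset\mathcal V^+_{d+l-k}$, with coefficients in $\mathcal Z$.

At $v=1$ only constant chains contribute. The chain $c_i=l$ gives $\pm(a_{kl}+1)(A+E_{kl})(\mathbf 0)$, and the other constant chains preserve $\sigma(A)$. So for $A\in\Theta^+$, modulo $v-1$,
$$\prod_{1\le k\le N,\ l>k}E_{kl}(\mathbf 0)^{a_{kl}}=\pm\Big(\prod a_{kl}!\Big)A(\mathbf 0)+\big(\text{terms }C(\mathbf 0)\text{ with }\sigma(C)<\sigma(A)\big).$$
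The transition matrix in $\mathcal V^+_d$ has nonzero determinant at $v=1$. It is therefore invertible over $\mathbb Q(v)$. The proof for $\mathcal V^-$ is the mirror image, using (5).

Fix $A^-\in\Theta^-$. Define $\iota:\mathcal V^+\to\mathcal V$ by $\iota(C(\mathbf 0))=\pm(C+A^-)(\mathbf 0)$, with the sign given by $y^Cy^{A^-}=\pm y^{C+A^-}$. This map commutes with every operator occurring in a top term.

Let $\psi\in\mathcal V^+_d$ be a product of generators. By induction on the number of factors, $\psi A^-(\mathbf 0)-\iota(\psi)$ involves only matrices of norm less than $d+\|A^-\|$. Such products span $\mathcal V^+_d$, so
$$A^+(\mathbf 0)A^-(\mathbf 0)=\pm A(\mathbf 0)+\big(\text{terms }C(\mathbf j)\text{ with }\|C\|<\|A\|\big).$$
By (3), the $A(\mathbf 0)$ form a basis of $\mathcal V$ as a left $\mathcal V^0$-module. Hence so do the $A^+(\mathbf 0)A^-(\mathbf 0)$. ∎

This completes the proof of Theorem 1(a) and (c).

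## 6. The homomorphism from $U$

**Proposition 6.** The formulas of Theorem 1(b) define a homomorphism $\zeta:U\to\mathbf S$.

*Proof.* We treat each $r$ separately. For $r=0$, send $L^\pm$ to $1$. Now let $r\ge1$.

*Step 1: two infinite products.* On $\Omega\otimes\Omega$ let
$$Q=PH=\sum_{a,b}v_a^{\delta_{ab}}e_{aa}\otimes e_{bb}+\xi\sum_{b<a}\epsilon_a\,e_{ba}\otimes e_{ab}.$$
Let $Q'=HP$. It is given by the same formula with $b>a$ in the second sum.

Number the factors of $\Omega\otimes\Omega^{\otimes r}$ by $0,1,\dots,r$. For $1\le s\le r$ and $t\in\mathbb Z$, put $Q_{s+tr}=\tau_0^tQ_{0s}\tau_0^{-t}$. Define $Q'_k$ likewise. On $\omega_a\otimes\omega_f$, the operator $Q_k$ compares the *auxiliary label* $a$ with $f(k)$. It multiplies by $v_a$ if they are equal, and it may exchange them if $a>f(k)$. Define
$$\mathcal L=\cdots Q_1Q_0Q_{-1}\cdots=\sum_{b\le a}e_{ba}\otimes\mathcal L_{ba},\qquad \mathcal L'=\cdots Q'_{-1}Q'_0Q'_1\cdots=\sum_{b\ge a}e_{ba}\otimes\mathcal L'_{ba}.$$

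These products make sense entry by entry. In any contribution to $\mathcal L_{ba}\omega_f$, the auxiliary label decreases from $a$ to $b$, and the sum of the $r+1$ labels is conserved. So each $f(k)$ increases by at most $a-b$. Only the finitely many factors $Q_k$ with
$$f(k)\ \text{ between }\ a\ \text{ and }\ 2b-a\ \text{ inclusive}\tag{16}$$
can therefore matter. The same condition applies to $\mathcal L'$.

Conjugation by $\tau_0$ shifts $k$ by $r$, so both matrices are periodic. Conjugation by $\rho$ shifts $k$ by $-1$. For $1\le s<r$ we have $Q_{0,s+1}Q_{0s}=P_{0,s+1}P_{0s}H_{s,s+1}H_{0s}$. By the braid relation, this commutes with $H_s$. The same holds for $Q'_{0s}Q'_{0,s+1}$ and for the conjugates of both by powers of $\tau_0$. Hence all entries of $\mathcal L$ and $\mathcal L'$ lie in $S(r)$.

*Step 2: the entries.* The diagonal entries involve no exchange, so $\mathcal L_{aa}=\mathcal L'_{aa}=0(\epsilon_a\mathbf e_a)$.

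Apply $\mathcal L_{ba}$, with $b<a$, to $\omega_{f_\mu}$. The function $f_\mu$ is weakly increasing on $\mathbb Z$. After a first exchange at position $k$, the auxiliary label is $f_\mu(k)$, and no later label is smaller. So there is exactly one exchange, and $f_\mu(k)=b$. Its weight is $\epsilon_a\xi$, times one factor $v_b$ for each later position with label $b$.

The resulting word is column-ordered exactly when $k$ is the last position with label $b$. Thus $\mathcal L_{ba}$ has value $\epsilon_a\xi$ on the column-ordered word of each $A=E_{ab}+\operatorname{diag}\lambda$, and vanishes on all other column-ordered words. These words have at most one odd letter, so the sorting in Lemma 2 produces no sign. Hence $\mathcal L_{ba}(x^A)=\epsilon_a\xi v_a^{\lambda_a}$, which means that
$$\mathcal L_{ba}=\epsilon_a\xi\,E_{ab}(\epsilon_a\mathbf e_a)\quad\text{in }S(r).$$
The mirror argument gives the same formula for $\mathcal L'_{ba}$ with $b>a$.

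It remains to show that $L^+\mapsto\mathcal L$ and $L^-\mapsto(\mathcal L')^{-1}$ satisfy (2). The inverse exists because $\mathcal L'$ is triangular with invertible diagonal.

*Step 3: the relations.* Write $\Omega=V[\tau^{\pm1}]$ and $z=\tau_0^{-1}$. For $r=1$, Step 2 reads
$$\mathcal L=R_{01}(z\tau_1),\qquad \mathcal L'=R_{10}(z^{-1}\tau_1^{-1}).$$

For general $r$, call an operator on $\Omega^{\otimes r}$ *bounded* if it changes each label by at most some constant. Let $\mathcal J$ consist of the bounded operators that kill $\omega_f$ whenever all differences $f(s)-f(s+1)$, for $1\le s<r$, are sufficiently large. This is a two-sided ideal in the algebra of bounded operators. Every $\Omega_\mu$ contains such vectors $\omega_f$ and is generated by any one of them. Hence $\mathcal J\cap S(r)=0$.

Fix $a,b$, and take $f(1)\gg\cdots\gg f(r)$. Among the $k$ satisfying (16), those congruent to $1$ modulo $r$ come first, then those congruent to $2$, and so on. The product therefore splits into $r$ products of the kind just computed for $r=1$. So, entrywise modulo $\mathcal J$,
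$$\mathcal L=R_{0r}(z\tau_r)\cdots R_{01}(z\tau_1),\qquad \mathcal L'=R_{10}(z^{-1}\tau_1^{-1})\cdots R_{r0}(z^{-1}\tau_r^{-1}).$$
By (1), modulo $\mathcal J$, the matrix $(\mathcal L')^{-1}$ is the expansion at $z=\infty$ of
$$R_{0r}(z\tau_r)\cdots R_{01}(z\tau_1)\prod_s\kappa(z\tau_s)^{-1}.$$
By the Yang–Baxter equation, these products of $R$-matrices satisfy (2). So the relations hold modulo $\mathcal J$. Both sides of each relation lie in $S(r)$, so the relations hold exactly. ∎

## 7. Bijectivity

**Proposition 7.** The map $\zeta$ is an isomorphism onto $\mathcal V$.

*Proof.* Write $\ell_a=\ell^+_{aa}$. In the $(+,\pm)$ relation, take the constant term in $z$ and the $(i,i)$ entry of the first factor. Both $R(0)$ and $L^+(0)$ are upper triangular in that factor. We obtain
$$\ell_i\,\ell^\pm_{ab}\,\ell_i^{-1}=v_i^{\mathbf e_i\cdot(\mathbf e_b-\mathbf e_a)}\,\ell^\pm_{ab}.\tag{17}$$
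Let $U_0$ be the commutative subalgebra generated by the $\ell_a^{\pm1}$. Then $\zeta$ maps $U_0$ isomorphically onto $\mathcal V^0$.

Put $\bar\ell^+_{ab}=\ell^+_{ab}\ell_b^{-1}$ and $\bar\ell^-_{ab}=\ell_a\ell^-_{ab}$, and give these elements *height* $|a-b|$. Let $U_{\pm,d}$ be the span of the products of the $\bar\ell^\pm_{ab}$ of total height $d$. Put $U_\pm=\sum_dU_{\pm,d}$.

The inverse of the unitriangular matrix with entries $\bar\ell^-_{ab}$ has entries $\ell_{ab}\ell_b^{-1}$. So $U_{-,d}$ is also spanned by the products of these of total height $d$. By Propositions 5 and 6, together with (3),
$$\zeta(U_{\pm,d})=\mathcal V_d^{\mp}.$$

We next bound $\dim U_{\pm,d}$. View $R(z/w)$ as the operator $R(\tau_1^{-1}\tau_2)$ on $\Omega\otimes\Omega$. It has entries in $\mathcal Z$ and is the identity modulo $v-1$. It preserves the sum of the two labels and the multiset of their residues modulo $N$.

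Each coefficient of the $(\pm,\pm)$ relation therefore expresses the supercommutator of $\ell^\pm_{ab}$ and $\ell^\pm_{cd}$ as $v-1$ times a finite $\mathcal Z$-combination of quadratic monomials. All these monomials have the same total height, the same residues of first indices, and the same residues of second indices. By (17), we can cancel their common Cartan factor. This gives relations of the same form among the $\bar\ell^\pm_{ab}$.

Let $F$ be the span of the products of height $d$ over the local ring $\mathbb Q[v]_{(v-1)}$. It is a finitely generated module. By the relations just obtained, $F/(v-1)F$ is spanned by the ordered products with no repeated odd factor. By Nakayama's lemma, so is $F$. There are exactly $\dim\mathcal V^\mp_d$ such products. Hence $\zeta:U_\pm\to\mathcal V^\mp$ is bijective.

Finally, the mixed relation gives $L_1^+L_2^-=R^{-1}L_2^-L_1^+R$. This writes each product $\ell^+_{ab}\ell^-_{cd}$ as a finite combination of products $\ell^-_{c'd'}\ell^+_{a'b'}$. With (17), it follows that $U=U_0U_-U_+$. In the sequence
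$$U_0\otimes U_-\otimes U_+\longrightarrow U\xrightarrow{\ \zeta\ }\mathcal V,$$
the first map is surjective, and the composite is bijective by Proposition 5. So $\zeta$ is bijective. ∎

This proves Theorem 1(b). We can now show that the generators of [DF1] had to be replaced.

**Proposition 8.** If $mn\ne0$, the elements $0(\mathbf j)$, $S_\alpha(\mathbf 0)$ and ${}^tS_\alpha(\mathbf 0)$, with $S_\alpha\in\Theta$, generate a proper subalgebra of $\mathcal V$.

*Proof.* The assignment $L^\pm(z)\mapsto(1+\sum_{t>0}f_{\pm t}z^{\pm t})\,\mathrm{id}$ maps $U\cong\mathcal V$ onto a polynomial ring in infinitely many variables $f_t$. It sends every $0(\mathbf j)$ to $1$. By (3), it kills $A(\mathbf 0)$ whenever $\operatorname{wt}A\ne0$.

Now $\operatorname{wt}S_\alpha=0$ only for constant $\alpha$. Some position $(i,i+1)$ is odd, so this constant is $0$ or $1$. The image of the subalgebra is therefore generated by two elements, and is proper. ∎

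## 8. The integral form

We prove Theorem 1(d). Grade $\mathcal V$ by $(\mathbb Z/2)^N$, with
$$\deg A(\mathbf j)=\mathbf j+\operatorname{wt}A^+ .$$

*This is an algebra grading.* Among the elementary operators, only $\mathsf u_{ii}$ and $\mathsf k_{ii}^{\pm1}$ change $\mathbf j$ modulo $2$, each by $\mathbf e_i$. In a term of (4), such a change occurs:

- in row $k$ exactly when $c_k\le k$;
- in an intermediate row $i$ exactly when $c_i\le i\le c_{i-1}$;
- in row $l$ exactly when $c_{l-1}\le l-1$.

So $\mathbf j$ changes by $\sum_{i:\,c_i\le i}(\mathbf e_i+\mathbf e_{i+1})$ modulo $2$. By (15), $\operatorname{wt}A^+$ changes by $\sum_{i:\,c_i>i}(\mathbf e_i-\mathbf e_{i+1})$. The degree therefore changes by $\mathbf e_k+\mathbf e_l=\deg E_{kl}(\mathbf 0)$.

For $k>l$, the mirror computation shows that $\mathbf j+\operatorname{wt}A^-$ changes by $\mathbf e_k+\mathbf e_l$. So does $\operatorname{wt}A$, and hence the degree is unchanged, as required. The elements $0(\mathbf j)$ are covered by (3). Since these elements generate $\mathcal V$, the claim follows.

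*The homogeneous elements of $\mathcal V$ that lie in $\prod_rS_{\mathcal Z}(r)$ span $\mathcal V_{\mathcal Z}$.* Put
$$g_\lambda(\mu)=v^{\lambda\cdot\mu}\prod_i\begin{bmatrix}\mu_i\\ \lambda_i\end{bmatrix}.$$
This is a product of polynomials of degree $\lambda_i$ in $v^{2\mu_i}$. So each $A(\mathbf j,\lambda)$ is homogeneous, and its coefficients lie in $\mathcal Z$.

Conversely, take a homogeneous element with coefficients in $\mathcal Z$, and fix $A\in\Theta^\pm$. The coefficient of $[A+\operatorname{diag}\mu]$ is $v^{\mu\cdot\mathbf j}g(\mu)$, for some $\mathbf j$ and some polynomial $g$ in the $v^{2\mu_i}$. Write $g=\sum_\lambda c_\lambda g_\lambda$ with $c_\lambda\in\mathbb Q(v)$. The value $g_\lambda(\mu)$ vanishes unless $\mu\ge\lambda$, and $g_\lambda(\lambda)$ is a unit. By induction on $\lambda$, all $c_\lambda$ lie in $\mathcal Z$. So the element lies in $\mathcal V_{\mathcal Z}$.

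A product of homogeneous integral elements is homogeneous and integral. Hence $\mathcal V_{\mathcal Z}$ is a subalgebra.

By Lusztig's basis of the integral Cartan part [Lu, Theorem 4.5], the functions $v^{j\mu}\left[\begin{smallmatrix}\mu\\ \lambda\end{smallmatrix}\right]$ with $j\in\{0,1\}$ and $\lambda\in\mathbb N$ form a $\mathcal Z$-basis of the ring generated by $v^{\pm\mu}$ and the binomials. This gives the stated basis of $\mathcal V_{\mathcal Z}$.

Finally, if $\sigma(A)+\sum_i\lambda_i=r$, the $r$-th component of $A(\mathbf 0,\lambda)$ is $[A+\operatorname{diag}\lambda]$. By Lemma 2, the projection $\mathcal V_{\mathcal Z}\to S_{\mathcal Z}(r)$ is surjective. ∎
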